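\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Sp}{\mathbb S}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\W}{\mathscr W}
\newcommand{\Ha}{\mathcal H}
\newcommand{\Pl}{\mathcal P}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{The Sobolev Jordan--Sch\"onflies theorem in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi$ be a bi-Lipschitz embedding of the unit sphere into $\R^3$ which extends to a homeomorphism of space. We prove that $\varphi$ has a homeomorphic extension to the ball in $\W^{1,q}$ for every $q<2$, and that it need not have one in $\W^{1,2}$. The positive result holds for every $\W^{1,p}$-parametrization of a tame Lipschitz sphere with quadratic area growth, in the range $q<\min\{2,3p/2\}$. The counterexample is a tame sphere obtained by pruning Alexander's horned sphere. It shows that the planar Lipschitz Sch\"onflies theorem and the planar internal Douglas criterion both fail in space.
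\end{abstract}

\maketitle

\section{Introduction}

In what follows $\B$ is the open unit ball of $\R^3$, $\Sp=\partial\B$, and $\Y\subset\R^3$ is a bounded domain whose boundary $\Sigma$ is a topological $2$-sphere. Alexander's horned sphere~\cite{Al} shows that a homeomorphism $\varphi\colon\Sp\to\Sigma$ may have no homeomorphic extension to the ball. We therefore assume that $\Sigma$ is \emph{tame}, meaning that some homeomorphism of $\R^3$ takes $\Sp$ onto $\Sigma$. Every $\varphi$ then extends to a homeomorphism of $\R^3$. The variational problems of Nonlinear Elasticity and Geometric Function Theory require more, since their admissible deformations must have finite energy.

\begin{question}\label{q}
Let $\Sigma$ be tame. When does a homeomorphism $\varphi\colon\Sp\to\Sigma$ extend to a homeomorphism $h\colon\overline\B\to\overline\Y$ in $\W^{1,q}(\B,\R^3)$?
\end{question}

The planar version of this question is well understood. Kovalev~\cite{Ko} proved that every Lipschitz embedding of the circle extends to a Lipschitz homeomorphism. Using his theorem, Koski and Onninen~\cite{KO} showed that every parametrization of a rectifiable Jordan curve has a $\W^{1,q}$-homeomorphic extension for $q<2$. For arbitrary Jordan targets and $1<q<\infty$, Koski, Onninen and Xu~\cite{KOX} proved that an extension exists exactly when $\varphi$ satisfies the Douglas condition with respect to the internal distance of the target. The case $q=1$ was settled by Koskela, Li, Zhou and Zhu~\cite{KLZZ}.

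In space, Hencl, Koski and Onninen~\cite{HKO} treated the round target $\Y=\B$. They proved that a boundary homeomorphism in $\W^{1,p}$ has a homeomorphic extension in $\W^{1,q}$ for $q<3p/2$. A change of variables carries this over to targets that are bi-Lipschitz equivalent to a ball. However, it has been known since the work of Gehring~\cite{Ge}, see also Tukia~\cite{Tu}, that a tame bi-Lipschitz embedding of $\Sp$ need not have a bi-Lipschitz extension. To our knowledge it was not known whether such an embedding has a homeomorphic extension in any Sobolev class. The recent solution of the three-dimensional Ball--Evans problem~\cite{OAI} does not help here, since it starts from a given Sobolev homeomorphism.

Our main result gives the exact answer.

\begin{theorem}\label{thm:main}
Let $1\le q\le\infty$. Every bi-Lipschitz embedding of $\Sp$ into $\R^3$ with tame image has a homeomorphic extension in $\W^{1,q}(\B,\R^3)$ if and only if $q<2$.
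\end{theorem}

The existence part holds for more general targets and much rougher boundary values.

\begin{definition}
The sphere $\Sigma$ is \emph{regular} if it is the image of some Lipschitz embedding of $\Sp$ and there is a constant $A$ such that
\begin{equation}\label{eq:area}
\Ha^2(\Sigma\cap B(y,r))\le Ar^2\qquad\text{for all }y\in\R^3,\ r>0 .
\end{equation}
\end{definition}

Bi-Lipschitz spheres are regular. A regular sphere may also have cusps, and parts that are far apart on the surface may be arbitrarily close in space.

\begin{theorem}\label{thm:pos} \textnormal{\textbf{($1\le q<2$)}}
Let $\Sigma$ be tame and regular, and let $\varphi\colon\Sp\to\Sigma$ be a homeomorphism in $\W^{1,p}(\Sp,\R^3)$, $p\ge1$. If
\[
1\le q<\min\{2,\,3p/2\},
\]
then $\varphi$ has a homeomorphic extension $h\colon\overline\B\to\overline\Y$ in $\W^{1,q}(\B,\R^3)$ which is locally bi-Lipschitz in $\B$.
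\end{theorem}

The number $3p/2$ is the exponent of the trace embedding, and appears already for the round target~\cite{HKO}. The number $2$ comes from the topology of the target.

\begin{theorem}\label{thm:neg} \textnormal{\textbf{($q\ge2$)}}
There is a bi-Lipschitz embedding $\varphi\colon\Sp\to\R^3$ with tame image $\Sigma=\partial\Y$ such that no continuous extension $h\colon\overline\B\to\R^3$ of $\varphi$ with $h(\B)\subset\Y$ belongs to $\W^{1,2}(\B,\R^3)$.
\end{theorem}

Theorem~\ref{thm:main} follows from these two results. The map in Theorem~\ref{thm:neg} is Lipschitz also for the distance measured along curves in $\overline\Y$, so it satisfies the internal Douglas condition for every exponent. Thus neither the theorem of~\cite{Ko} nor the criterion of~\cite{KOX} holds in space, and for this boundary map the class of homeomorphisms with finite Dirichlet energy is empty. We do not characterize the extendable maps for an arbitrary tame target, and we do not decide whether~\eqref{eq:area} can be omitted.

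Let us describe the proofs. For $q<2$ the energy can be controlled by the lengths of the images of the edges of a Whitney decomposition. The role of skeleta for small exponents is familiar from White~\cite{Wh}, and conditions on the lengths of grid curves are used in~\cite{HKO}. Our task is to find an infinite graph with short edges which lies strictly inside $\Y$ and is not knotted there. We take its edges along planar slices of $\Sigma$, where they can be pushed inside by planar methods. These pushes move $\Sigma$, and a conjugation repairs this.

For $q=2$ the areas of spanning disks matter. Examples of unknotted curves which bound only very large disks go back to Almgren and Thurston~\cite{AT}; see also~\cite{HLT}. Wild topology was used to obstruct parametrizations by Semmes~\cite{Se}. Our sphere is tame, but it carries connections that are almost flat and have large holonomy. The way we obtain area bounds from them is in the spirit of Gromov's $K$-area~\cite{Gr}.

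\section{Preliminaries}

We write PL for piecewise linear, and $C$ for constants which depend at most on $A$, $p$ and $q$, except in Section~\ref{sec:neg}, where they depend on the fixed model. The \emph{exterior} is $\R^3\setminus\overline\Y$.

\subsection{Piecewise linear approximation}
We use the relative approximation theorem of Bing and Moise~\cite{Bi,Moi}; see Brown~\cite{Br} for the formulation with subcomplexes.

\begin{proposition}\label{pr:PL}
Let $H\colon M\to N$ be a homeomorphism between PL $3$-manifolds without boundary, with a metric fixed on $N$. Suppose that $H$ is PL on a closed subpolyhedron $K\subset M$. For every continuous $\delta\colon M\to(0,\infty)$ there is a PL homeomorphism which equals $H$ on $K$ and is within $\delta$ of $H$.
\end{proposition}

We apply this in the interior of a ball, with $\delta$ tending to zero at the boundary. The boundary values are then unchanged.

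\subsection{Continua}
The following facts are classical~\cite{Why,Fa,Moo}.
\begin{enumerate}[(a)]
\item A component of a compact set $K$ in the $2$-sphere has arbitrarily small neighborhoods that are open and closed in $K$. It is separated from any other component by a Jordan curve missing $K$. A one-point component is surrounded by arbitrarily small such curves.
\item If a compact set separates two points of the $2$-sphere, so does one of its components.
\item A continuum of finite length is arcwise connected.
\item A family of disjoint triods in the $2$-sphere is countable. A \emph{triod} is a union of three arcs with one common endpoint which are otherwise disjoint.
\end{enumerate}

\subsection{Slices of a regular sphere}
Until the end of Section~\ref{sec:pos}, $\Sigma$ is tame and regular. All lines and planes are parallel to coordinate axes and coordinate planes.

A line is \emph{good} if it meets $\Sigma$ in a finite set and passes from $\Y$ to the exterior at each point of this set. Almost every line is good. Indeed, compose a Lipschitz parametrization of $\Sigma$ with the projection along the line. By the area formula almost every value has finitely many preimages, each a point of differentiability with nonzero Jacobian. At the corresponding points of the line the winding number of $\Sigma$ jumps by $\pm1$.

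A plane $\Pi$ is \emph{good} if $\Sigma\cap\Pi$ has finite length and contains no triod, and almost every line in $\Pi$ is good. Almost every plane is good, by Eilenberg's inequality~\cite[2.10.25]{Fe}, (d) and Fubini's theorem.

A finite family $\Pl$ of good planes is \emph{admissible} if the lines in which they intersect are good and no three of them meet at a point of $\Sigma$. An admissible family remains admissible when almost any plane is added. It cuts space into rectangular \emph{cells}, with \emph{faces} and edges, all of which we take to be closed. The finitely many points of $\Sigma$ on the lines of intersection are the \emph{nodes}. A \emph{crosscut} of a face $F$ is an arc in $F$ that meets $\partial F$ exactly at its endpoints.

\begin{lemma}\label{lem:bar}
If a crosscut $\beta$ of a face $F$ is contained in $\Sigma$, then $\beta$ is a component of $\Sigma\cap F$.
\end{lemma}

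\begin{proof}
Let $y$ be a node and $F'$ a face containing it. If $\{y\}$ were a component of $\Sigma\cap F'$, then by (a) a small arc in $F'\setminus\Sigma$ would join the two sides of $y$ on its line. One side is in $\Y$ and the other in the exterior, so this is impossible. By (c), $\Sigma\cap F'$ contains an arc starting at $y$.

Suppose that the component of $\Sigma\cap F$ containing $\beta$ is larger than $\beta$. By (c) it contains an arc which has only an endpoint $y$ in common with $\beta$. If $y$ is an interior point of $\beta$, we have a triod. Otherwise $y$ is a node, and we get a triod by adding a short arc in the coplanar face on the other side of $y$. Both contradict the goodness of the plane.
\end{proof}

In particular, an arc in $\Sigma\cap\Pi$ which passes through a node crosses the line of that node.

\section{Short curves along the boundary}

This section contains three lemmas. The first replaces a curve on $\Sigma$ by a union of planar arcs. The second pushes such arcs into $\Y$ by a homeomorphism of space. The third turns this homeomorphism into one that preserves $\Y$.

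\begin{lemma}\label{lem:path}
Let $\Pl_0$ be admissible, and let $J,J'$ be arcs in $\Sigma\cap\bigcup\Pl_0$. Let $\gamma\subset\Sigma$ be a nondegenerate continuum of finite length which meets both, and let $V$ be a neighborhood of $\gamma$. Then there are an admissible $\Pl\supset\Pl_0$ and a continuum $Z\subset\Sigma\cap\bigcup\Pl$ such that $J\cup J'\subset Z\subset J\cup J'\cup V$ and
\[
\Ha^1(Z)\le\Ha^1(J)+\Ha^1(J')+C\,\Ha^1(\gamma).
\]
\end{lemma}

\begin{proof}
For small $\delta>0$ let $T$ be the set of points of $\Sigma$ within distance $5\delta$ of $\gamma$. It lies in $V$ and is covered by $C\Ha^1(\gamma)/\delta$ balls of radius $\delta$. Thus $\Ha^2(T)\le C\delta\,\Ha^1(\gamma)$ by~\eqref{eq:area}.

In each coordinate direction divide a large interval into intervals of length $\delta$, and choose one new plane over each of them. By Eilenberg's inequality we can do this, keeping the family admissible, so that the part $T'$ of $T$ on the new planes satisfies
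\[
\Ha^1(T')\le C\delta^{-1}\Ha^2(T)\le C\,\Ha^1(\gamma).
\]
The cells of the new planes which meet $\Sigma$ have diameter less than $4\delta$.

We claim that $J$ and $J'$ lie in one component $Z$ of $J\cup J'\cup T'$. If not, (a) gives a Jordan curve $\zeta\subset\Sigma$ which separates them and misses $T'$. It meets $\gamma$ at an interior point of one of these cells. The part of $\Sigma$ on the boundary of that cell lies in $T'$, so $\zeta$ stays in the cell. Hence one of the two disks which $\zeta$ bounds in $\Sigma$ has diameter tending to zero with $\delta$. For small $\delta$ it contains neither $J$ nor $J'$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:push}
Let $\Pl$ be admissible, let $P\subset\Sigma\cap\bigcup\Pl$ be an arc whose endpoints are nodes, and let $\varepsilon>0$. There is a homeomorphism $g$ of $\R^3$, supported in the $\varepsilon$-neighborhood of $P$, such that $|g-\id|<\varepsilon$, $g$ preserves every plane of $\Pl$ and each of its sides, and $g(P)$ is a polygonal arc in $\Y$ of length at most $C\,\Ha^1(P)$.
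\end{lemma}

\begin{proof}
Add planes so that all cells meeting $\Sigma$ have diameter less than $\varepsilon$. The nodes cut $P$ into finitely many crosscuts of faces. By Lemma~\ref{lem:bar}, those in the same face are disjoint. For each node $y\in P$ choose a point $\hat y\in\Y$ on its line, very close to $y$.

Let $\beta\subset F$ be one of the crosscuts, with endpoints $y,y'$, and let $\eta>0$ be small. By Lemma~\ref{lem:bar} and (a) there is a set $Z\supset\beta$, open and closed in $\Sigma\cap F$, which lies within distance $\eta$ of $\beta$ and has length at most $2\Ha^1(\beta)$. Cover $Z$ by finitely many open squares in general position, of diameter less than $\eta$ and total perimeter at most $C\Ha^1(\beta)$, whose closures miss $(\Sigma\cap F)\setminus Z$. The component of their union containing $\beta$ has as its outer boundary a polygonal Jordan curve. This curve surrounds $\beta$ and misses $\Sigma\cap F$.

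Let $I$ be the arc of $\partial F$ from $y$ to $y'$ which starts out in $\Y$. For small $\eta$ the squares meet $\partial F$ only near $y$ and $y'$, so the Jordan curve separates $\beta$ from the midpoint of $I$. It therefore contains a crosscut of $F$ with endpoints on $I$, one near $y$ and one near $y'$. This crosscut starts in $\Y$ and misses $\Sigma$, so it lies in $\Y$. Prolong it along the lines to $\hat y$ and $\hat y'$, and move the added segments slightly into $F$. We obtain a polygonal crosscut $\hat\beta\subset\Y$ from $\hat y$ to $\hat y'$, close to $\beta$ and of length at most $C\Ha^1(\beta)$. The crosscuts $\hat\beta$ in a given face are disjoint.

On each edge of the cells choose a homeomorphism fixing its ends and taking the nodes $y\in P$ to the points $\hat y$. By the planar Sch\"onflies theorem these maps extend over the faces so that each $\beta$ goes to $\hat\beta$. Extend over the cells by coning. On edges, faces and cells that miss $P$ we use the identity. The resulting map $g$ preserves every cell and has the stated properties.
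\end{proof}

\begin{lemma}\label{lem:conj}
For every $\varepsilon>0$ there is $\delta>0$ with the following property. Let $g$ be a homeomorphism of $\R^3$ supported in the $\delta$-neighborhood of a set $T\subset\Sigma$, and let $K\subset\Y$ be compact with $g(K)\subset\Y$. Then there is a homeomorphism $f$ of $\R^3$, supported in $\Y$ and in the $\varepsilon$-neighborhood of $T$, such that
\[
f=g\ \text{ on }K,\qquad \sup|f-\id|\le\sup|g-\id|+\varepsilon .
\]
\end{lemma}

\begin{proof}
As $\Sigma$ is tame, it has a neighborhood $\Sigma\times[-1,1]$ whose positive side lies in $\Y$. Choose $a\in(0,1)$ such that the arcs $\{y\}\times[-a,a]$ have diameter less than $\varepsilon/2$. Choose $\delta<\varepsilon/2$ such that the $\delta$-neighborhood of $\Sigma$ lies in $\Sigma\times(-a,a)$.

There is $b\in(0,a)$ such that $K\cup g(K)$ misses $\Sigma\times[0,b]$. Let $k$ be an increasing homeomorphism of $[-1,1]$ with $k(-a)=0$ and $k(t)=t$ for $t\ge b$. Define $\kappa(y,t)=(y,k(t))$, and extend $\kappa$ by the identity. Then $\kappa$ fixes $K\cup g(K)$ pointwise. It moves the support of $g$ into $\Y$, displacing its points by less than $\varepsilon/2$. Take $f=\kappa\circ g\circ\kappa^{-1}$.
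\end{proof}

\section{Construction of the extension}\label{sec:pos}

Let $S$ be the boundary of the unit cube, with its intrinsic metric. Attach $S\times[0,1]$ to the cube along $S\times\{1\}$. The result is a PL ball $\overline\X$ with boundary $S=S\times\{0\}$, and it is bi-Lipschitz equivalent to $\overline\B$. We may thus assume that $\varphi$ is defined on $S$. The second coordinate is the \emph{height}, and $\X_\tau=\overline\X\setminus(S\times[0,\tau))$.

For $k\ge0$ divide $S$ into dyadic squares $Q$ of side $2^{-k}$. The boxes $Q\times[2^{-k-2},2^{-k-1}]$ and the core $\X_{1/2}$ form a Whitney decomposition of $\X$. Let $\Gamma$ be its $1$-skeleton. The vertices and \emph{horizontal} edges of generation $k$ are those of the $k$-th dyadic grid, placed at height $2^{-k-1}$. A \emph{vertical} edge of generation $k$ joins a vertex of generation $k$ to the vertex of generation $k+1$ below it.

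For a vertex $v$ of generation $k$ let $O_v\subset S$ be the open disk of radius $2^{-k}/10$ about its projection. For a horizontal edge $e$ of generation $k$ let $D_e\subset S$ be the $2^{-k}/8$-neighborhood of its projection. For a vertical edge $e$ with upper end $v$ let $D_e=O_v$. In both cases $D_e$ contains the disks of the endpoints of $e$, and it misses the disks of all other vertices from the generations of these endpoints. Put
\[
\ell_e=2^{-k}+2^k\int_{D_e}|D\varphi| ,\qquad e\text{ of generation }k .
\]

Theorem~\ref{thm:pos} is a consequence of the next two statements.

\begin{proposition}\label{pr:skel}
There is a homeomorphism $H\colon\overline\X\to\overline\Y$, equal to $\varphi$ on $S$ and PL in $\X$, which maps every edge $e$ of $\Gamma$ at constant speed onto an arc of length at most $C\ell_e$.
\end{proposition}

\begin{lemma}\label{lem:cone}
Let $Q$ be a face or a box of generation $k$ in the Whitney decomposition. Let $H\colon Q\to\R^3$ be PL, let $1\le q<2$ and $\varepsilon>0$. Every bi-Lipschitz homeomorphism $\Psi$ of $\partial Q$ has a bi-Lipschitz extension to $Q$ with
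\[
\int_Q|D(H\circ\Psi)|^q\le C2^{-k}\int_{\partial Q}|D(H\circ\Psi)|^q+\varepsilon .
\]
\end{lemma}

\begin{proof}
Rescale so that $k=0$, center $Q$ at the origin, and let $d\in\{2,3\}$ be its dimension. For small $\eta$ let $\rho$ be the homeomorphism of $[0,1]$ which is affine on $[0,\eta]$ and on $[\eta,1]$, with $\rho(\eta)=1-\eta$. Set $\Psi(rx)=\rho(r)\Psi(x)$ for $x\in\partial Q$.

The set $\{r<\eta\}$ contributes $O(\eta^{d-q})$ to the integral. On $\{r>\eta\}$ the radial derivative contributes $O(\eta^q)$, and the tangential derivatives contribute at most
\[
C\int_\eta^1r^{d-1-q}\int_{\partial Q}\big|D_x[H(\rho(r)\Psi(x))]\big|^q\,dx\,dr .
\]
The inner integrand is bounded. Since $H$ is PL, it tends to $|D(H\circ\Psi)(x)|^q$ for almost every $x$ as $\rho(r)\to1$. As $q<d$, the claim follows by letting $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
Replacing $p$ by $\min\{p,q\}$, we may assume that $p\le q$. Take $H$ from Proposition~\ref{pr:skel}. Let $\Psi$ be the identity on $\Gamma$. Extend it over the faces and then over the boxes by Lemma~\ref{lem:cone}, with summable errors, and over the core in any bi-Lipschitz way. Since $\Psi$ preserves each box, $h=H\circ\Psi$ is a homeomorphic extension of $\varphi$. It is locally bi-Lipschitz in $\X$.

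An edge $e$ of generation $k$ satisfies $\int_e|Dh|^q\le C2^{k(q-1)}\ell_e^q$. The disks $D_e$ of one generation have bounded overlap. Hence H\"older's inequality and $q\ge p$ give
\begin{align*}
\int_{\X\setminus\X_{1/2}}|Dh|^q
&\le C+C\sum_k2^{k(q-3)}\sum_{e\text{ of generation }k}\ell_e^q\\
&\le C+C\sum_k\Big(2^{-k}+2^{k(2q/p-3)}\|D\varphi\|_{L^p}^q\Big).
\end{align*}
The last series converges because $q<3p/2$.
\end{proof}

It remains to prove Proposition~\ref{pr:skel}. We shall treat the edges one at a time, each at its own height. To make this possible we temporarily replace every vertex by a vertical segment.

\subsection{Paths on the boundary}\label{ss:paths}
For a vertex $v$ of generation $k$ choose a circle $a_v\subset O_v$, concentric with $O_v$, of radius between $2^{-k}/15$ and $2^{-k}/11$. For an edge $e$ with endpoints $v,w$ join $a_v$ to $a_w$ by a segment in $D_e$, parallel to $e$ if $e$ is horizontal and radial otherwise. Let $\gamma_e$ be the image under $\varphi$ of the union of this segment and the two circles. By Fubini's theorem the choices can be made so that $\Ha^1(\gamma_e)\le C\ell_e$.

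We next choose two planes $\Pi_v,\Pi'_v$ for each vertex, successively, so that every finite collection of them is admissible. Let $\Pi_v$ separate two points of $\varphi(a_v)$ and meet each $\gamma_e$, $e\ni v$, in a finite set. By (b) and (c), $\Sigma\cap\Pi_v$ contains an arc $\tilde J_v$ starting on $\varphi(a_v)$. We shorten it so that it lies in $\varphi(O_v)$, has length at most $2^{-k}$, and is disjoint from the arcs of adjacent vertices.

Let $\Pi'_v$ be orthogonal to $\Pi_v$ and meet $\tilde J_v$ at an interior point $z_v$ which lies on no $\gamma_e$ with $e\ni v$. Put $L_v=\Pi_v\cap\Pi'_v$, and let $J_v$ be the part of $\tilde J_v$ between $z_v$ and its starting point. By Lemma~\ref{lem:bar}, $\tilde J_v$ crosses $\Pi'_v$ at $z_v$. We call \emph{positive} the side of $\Pi'_v$ into which $J_v$ leaves $z_v$.

For an edge $e$ with endpoints $v,w$ apply Lemma~\ref{lem:path} to $J_v$, $J_w$ and $\gamma_e$, with a neighborhood $V$ whose closure misses $z_v$ and $z_w$. Using (c), we obtain an admissible family $\Pl_e$ containing the four planes of $v$ and $w$, and an arc
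\[
P_e\subset\varphi(D_e)\cap\textstyle\bigcup\Pl_e,\qquad \Ha^1(P_e)\le C\ell_e ,
\]
from $z_v$ to $z_w$. It begins with a subarc of $J_v$ and ends with a subarc of $J_w$.

\subsection{The inductive scheme}
We modify a homeomorphism $H\colon\overline\X\to\overline\Y$ step by step. After each step it equals $\varphi$ on $S$ and is PL in $\X$. Tameness and Proposition~\ref{pr:PL} provide the initial map $H_0$.

Stage $k=0,1,2,\dots$ consists of the following operations, in this order:
\begin{enumerate}
\item \emph{open} the vertices of generation $k$;
\item \emph{build} the vertical edges of generation $k-1$;
\item \emph{close} the vertices of generation $k-1$;
\item \emph{build} the horizontal edges of generation $k$.
\end{enumerate}
At stage $0$ the second and third operations are omitted. Every edge at $v$ is built while $v$ is open.

\emph{Opening.} Choose $\tau_k\in(0,2^{-k})$ below all heights used so far. For each $v$ of generation $k$ choose a small closed ball $B_v$ centered at $z_v$, such that
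\[
B_v\cap\Sigma\subset\varphi(O_v),\qquad B_v\cap H(\X_{\tau_k})=\emptyset,\qquad \diam B_v\le 2^{-3k}.
\]
We also require that the balls of generations $k-1$ and $k$ are pairwise disjoint, and that $B_v$ contains no point $z_w$ of generation $k+1$. Note that $\sum_v\diam B_v<\infty$.

Let $N_v\subset B_v$ be a closed cube on the negative side of $\Pi'_v$, with one face in $\Pi'_v$ centered at $z_v$. We take it so small that:
\begin{itemize}
\item $N_v\cap L_v\cap\Sigma=\{z_v\}$, and $N_v\cap P_e=\{z_v\}$ for all $e\ni v$;
\item Lemma~\ref{lem:conj} turns homeomorphisms supported in $N_v$ into homeomorphisms supported in $B_v$.
\end{itemize}
Follow $\tilde J_v$ a little beyond $z_v$, through $\inte N_v$, to a point $y_v$. Adding a plane parallel to $\Pi_v'$ to the families $\Pl_e$, $e\ni v$, we may assume that $y_v$ is a node. Prolong these arcs $P_e$ to $y_v$, and put $x_v=\varphi^{-1}(y_v)\in O_v$.

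Choose a PL homeomorphism $\beta_k$ of $S$, supported in the disks $O_v$ of generation $k$, which takes their centers to the points $x_v$. If $e$ is horizontal of generation $k$, let $\sigma_e$ be the image of its projection under $\beta_k$. If $e$ is vertical of generation $k-1$, with endpoints $u,v$, let $\sigma_e$ be a polygonal arc in $D_e$ from $x_u$ to $x_v$.

Building $e$ will assign to it a height $t_e$, lower than all earlier ones. We call $R_e=\sigma_e\times\{t_e\}$ the \emph{rung} of $e$. Let $t_v$ be the height of the first rung at $v$. The \emph{post} of $v$ is the segment over $x_v$ between the heights of its first and last rungs. We maintain the following conditions.
\begin{enumerate}[(i)]
\item For every rung built so far, $\len H(R_e)\le C\ell_e$.
\item If $v$ is open and not an endpoint of $e$, then $H(R_e)$ misses $N_v$. If $v$ is an open endpoint of $e$, then $H(R_e)\cap N_v$ is an initial subarc of $H(R_e)$ which meets $\partial N_v$ only at its other endpoint, and this point lies on $L_v$.
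\item If $v$ is open and $t_v$ is defined, then $H(\{x_v\}\times[0,t_v])\subset\inte N_v$.
\item If $v$ is open and of generation $k$, then $B_v\cap H(\X_{\tau_k})=\emptyset$.
\end{enumerate}
Opening preserves these conditions, because the earlier rungs lie in $\X_{\tau_k}$.

\subsection{Building an edge}
Let $e$ have endpoints $v,w$, and let $c=\varphi^{-1}(P_e)\subset D_e$. For every other open vertex $u$ the disk $O_u$ misses $D_e$. Thus $x_u\notin D_e$ and $P_e\cap B_u=\emptyset$.

Apply Lemma~\ref{lem:push} to $P_e$ with a very small $\varepsilon$. We obtain a homeomorphism $g$ and a polygonal arc $g(P_e)\subset\Y$ of length at most $C\ell_e$. As $g$ is close to the identity and preserves $L_v$, $L_w$ and the sides of $\Pi_v'$ and $\Pi'_w$, this arc has the properties required of $H(R_e)$ in (ii).

Extend $H$ to the exterior by a fixed homeomorphic extension of $\varphi$, so that the collar $H(S\times[0,1])$ continues to negative heights. Choose $t=t_e$ very small. Sliding along the arcs $H(\{x\}\times[-2t,2t])$ gives a homeomorphism $m$ of $\R^3$ which takes $K=H(c\times\{t\})$ onto $P_e$. It is close to the identity and supported close to $P_e$. Lemma~\ref{lem:conj}, applied to $g\circ m$ and $K$, gives a homeomorphism $f$ supported in $\Y$ with $f(K)=g(P_e)$. We can make $f$ as close to the identity, and its support as close to $\Sigma$, as we wish.

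Two arcs in a disk with the same interior endpoints are ambient isotopic relative to these points and the boundary, with any prescribed correspondence of parameters. Indeed, the planar Sch\"onflies theorem gives a homeomorphism between them, and its class in the pure mapping class group of the twice punctured disk can be cancelled by a twist along the boundary. Hence there is a height-preserving homeomorphism $\Lambda_e$, supported in $D_e\times(t/2,3t/2)$, which fixes the vertical lines over $x_v$ and $x_w$ and takes $R_e$ onto $c\times\{t\}$. We choose the correspondence so that $f\circ H\circ\Lambda_e$ is PL on $R_e$. We also take $t$ so small that the height intervals $[t_e/2,3t_e/2]$ of different edges are disjoint.

The map $f\circ H\circ\Lambda_e$ sends $R_e$ onto $g(P_e)$. It agrees with $H$ on a set $\X_\tau$ containing all earlier rungs and the current $\X_{\tau_k}$. Condition (iii) holds, since $\Lambda_e$ fixes the lines over all open vertices and $f$ is close to the identity. If $e$ is the first edge at $v$, we use here that $H(\{x_v\}\times[0,t])$ is close to $y_v\in\inte N_v$. Finally, we make the map PL by Proposition~\ref{pr:PL}, keeping it fixed on $\X_\tau\cup R_e$. If the error is small, (i)--(iv) hold for the new $H$.

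\subsection{Closing a vertex}
Let $v$ be of generation $k$, with all its rungs built. Let $K\subset\Y$ be the image under $H$ of all rungs built so far, of the posts of the closed vertices, and of the post of $v$. It is a finite polygonal graph. Only the post and the rungs of $v$ have images meeting $N_v$.

By (ii), $K\cap\partial N_v$ is a finite subset of $L_v\cap\Y$. Since $L_v$ is good, these points lie on the same side of $z_v$, so their convex hull $I$ is contained in $\Y$. Choose $o\in\inte N_v$ so close to $I$ that the convex hull of $I\cup\{o\}$ lies in $\Y$.

Bend the rungs by a PL homeomorphism, supported in tiny half-balls of $N_v$ at the points of $K\cap\partial N_v$, so that near $\partial N_v$ they run along rays from $o$. Then apply a homeomorphism of $N_v$ which is radial with respect to $o$ and fixes $\partial N_v$. We let it shrink a slightly smaller homothetic copy of $N_v$, by a homothety, to a tiny cube about $o$, and stretch the remaining shell affinely along each ray. Let $g$ be the composition, extended by the identity.

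The map $g$ is PL on $K$. The set $g(K\cap N_v)$ consists of a graph of arbitrarily small length close to $o$ and of radial segments leading to $I$. In particular $g(K)\subset\Y$. The image of the post can be made shorter than $2^{-k}$, and each rung at $v$ gains at most $2^{1-k}$ in length.

Lemma~\ref{lem:conj} gives a homeomorphism $f$, supported in $\Y\cap B_v$, with $f=g$ on $K$. By (iv), $f\circ H=H$ on $\X_{\tau_k}$. The conditions for the other open vertices are unaffected, since their balls miss $B_v$. We make $f\circ H$ PL by Proposition~\ref{pr:PL}, with a small error, keeping it fixed on $\X_{\tau_k}\cup H^{-1}(K)$. Each rung is altered at only two closings, so (i) persists with a uniform constant. The image of the post is never changed again.

\subsection{End of the proof of Proposition~\ref{pr:skel}}
At every step our map has the form $F\circ H_0\circ\Lambda$. Here $\Lambda$ is a product of maps $\Lambda_e$, and $F$ is a composition of homeomorphisms of $\overline\Y$ fixing $\Sigma$, whose displacements we may assume to be summable. The maps $\Lambda_e$ have disjoint supports, with diameters tending to zero. So our maps converge uniformly to a continuous surjection $H\colon\overline\X\to\overline\Y$ which equals $\varphi$ on $S$. From stage $k$ on they do not change on $\X_{\tau_{k-1}}$. Therefore $H$ is a homeomorphism, and it is PL in $\X$. It maps each rung $R_e$ to an arc of length at most $C\ell_e$, and each post of generation $k$ to an arc of length at most $2^{-k}$.

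We now move $\Gamma$ close to the rungs and posts. Let $s_k$ be the lowest height of a horizontal rung of generation $k$. Reparametrize the height so that $2^{-k-1}$ goes to $s_k$. Then apply a homeomorphism $(x,t)\mapsto(\alpha_t(x),t)$, where $\alpha_t=\beta_k$ on the interval spanned by the heights of the horizontal rungs of generation $k$. Above the first of these intervals, $\alpha_t$ is an isotopy from the identity to $\beta_0$.

Between two consecutive intervals, let $\alpha_t$ be an isotopy from $\beta_k$ to $\beta_{k+1}$ supported in the disks of these two generations. If $e$ is a vertical edge from $v$ down to $w$, we require that the center of $O_v$ first stays at $x_v$, runs along $\sigma_e$ at constant speed while $t$ crosses a short interval about $t_e$, and then stays at $x_w$. Such an isotopy exists because the mapping class group of a once punctured disk is trivial.

The horizontal edges have now become the arcs $\sigma_e\times\{s_k\}$. Raise each of them to its height $t_e$, except for short end pieces, which become steep segments. This is achieved by a homeomorphism which preserves vertical lines and does not move the vertical edges.

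Altogether we obtain a homeomorphism $\Phi$ of $\overline\X$ fixing $S$. Each $\Phi(e)$ is a polygonal path whose vertices are as close as we wish to those of a path running along $R_e$ and parts of its two posts. Since $H$ is PL, the length of the $H$-image of a polygonal path depends continuously on its vertices. So we can arrange that $\len H(\Phi(e))\le C\ell_e$ for every $e$.

Finally, precompose $H\circ\Phi$ with a homeomorphism preserving all faces and boxes, obtained by coning, so that every edge is mapped at constant speed. Proposition~\ref{pr:PL} with $K=\Gamma$ completes the proof. \qed

\section{Sharpness of Theorem~\ref{thm:pos}}\label{sec:neg}

Here we prove Theorem~\ref{thm:neg}.

\subsection{A pruned horned sphere}
Let $B$ be the closed unit ball, with two disjoint closed round disks $d_1,d_2\subset\partial B$ marked. Choose similarities $T_1,T_2$ with ratios $1/20$ and $\lambda=3/4$, such that $B_1=T_1(B)$ and $B_2=T_2(B)$ are disjoint and lie in $\inte B$.

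For $i=1,2$ let $W_i$ be a Y-shaped solid tube joining $d_i$ to the two marked disks of $B_i$. The tubes are disjoint and have smooth lateral surfaces. They meet the three spheres transversally and only in the marked disks. We place them so that the two eyebolts $W_1\cup B_1$ and $W_2\cup B_2$ are clasped once, in the standard way. This is the basic step of Alexander's construction. Put
\[
M=B\setminus(W_1\cup W_2\cup\inte B_1\cup\inte B_2).
\]
It meets each of the three spheres in an annulus. The group $\pi_1(M)$ is free on two generators $a_1,a_2$. Up to conjugation and inversion, the annulus on $\partial B_i$ carries $a_i$ and the annulus on $\partial B$ carries the commutator $[a_1,a_2]$; see~\cite[Example 2B.2]{Ha}.

For a word $w=i_1\dots i_n$ in the letters $1,2$, write $T_w=T_{i_1}\circ\dots\circ T_{i_n}$ and $B_w=T_w(B)$. Let $r_w$ be the radius of $B_w$. We select some words inductively. The empty word is a \emph{head} of generation $0$. Given a head $u$, choose $k=k(u)\ge1$ with
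\begin{equation}\label{eq:k}
(2\lambda^2)^{-k}\le r_u^4 ,
\end{equation}
which is possible because $2\lambda^2=9/8>1$. The words $u2^j$, $0\le j\le k$, are \emph{retained}, and the last one, $u2^k$, is a \emph{leaf}. The words $u2^j1$, $0\le j<k$, are heads of the next generation.

Start with the open ball of radius $2$. Remove two radial tubes leading from its boundary to $d_1$ and $d_2$. Then remove the closure of the union of the sets $T_w(W_1\cup W_2)$, where $w$ runs over the retained words other than leaves. Let $\Y$ be the remaining domain and $\Sigma=\partial\Y$. Thus $\Sigma$ is Alexander's sphere with its horns cut off at the leaves. For a leaf $w$ we have $\inte B_w\subset\Y$.

\subsection{The parametrization}
In a planar chart of $\Sp$ choose closed disks $D_{w,1},D_{w,2}$ of radii $r_w/10$ and $r_w$, disjoint from each other. We require that the interior of $D_{w,i}$ contains $D_{wi,1}$ and $D_{wi,2}$, in a position which up to similarity depends only on $i$. There is room for this, since $\frac{11}{10}\cdot\frac1{20}<\frac1{10}$ and $\frac{11}{10}\cdot\frac34<1$.

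If $w$ is retained and not a leaf, let $\varphi$ map $D_{w,i}\setminus\inte(D_{wi,1}\cup D_{wi,2})$ onto the lateral surface of $T_w(W_i)$. If $w$ is a leaf, let it map $D_{w,i}$ onto $T_w(d_i)$. We use rescaled copies of fixed bi-Lipschitz maps which agree on the boundary circles. Map the rest of $\Sp$ outside the first two disks onto the outer part of $\Sigma$ in a bi-Lipschitz way, and extend to the limit points by continuity.

The map $\varphi$ is bi-Lipschitz. To see this, let $x\ne x'$, and let $w$ be the longest retained word with $x,x'\in D_{w,1}\cup D_{w,2}$. Suppose that one of the points lies in a disk of a retained word $wij$. Then $|x-x'|$ and $|\varphi(x)-\varphi(x')|$ are both comparable to $r_w$. Otherwise both points lie in a set on which $\varphi$ is, up to similarities, one of finitely many bi-Lipschitz maps. If there is no such $w$, the same argument applies with the outer part of $\Sigma$.

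\subsection{The sphere is tame}
Fix a head $u$. We claim that for $w=u2^j$, $0\le j\le k(u)$, there is a properly embedded piecewise smooth disk $\Delta_w\subset B_w$ which separates the two marked disks of $B_w$. Moreover, it misses $\Sigma$ and all balls of heads of the next generation.

For the leaf this is clear. Suppose that $\Delta_{w2}$ has been found. Removing a thin neighborhood of it from $B_{w2}$ leaves two balls, each attached to $T_w(W_2)$ along one disk. Their union with $T_w(W_2)$ is a ball which meets $\partial B_w$ in $T_w(d_2)$ and misses $T_w(W_1)\cup B_{w1}$. The frontier in $B_w$ of a thin regular neighborhood of this ball is the required disk $\Delta_w$.

Removing a thin neighborhood of $\Delta_u$ from $B_u$, we obtain disjoint balls $U_{u,1},U_{u,2}$. They satisfy $\Sigma\cap U_{u,i}=\varphi(D_{u,i})$, and $\partial U_{u,i}$ meets $\Sigma$ transversally in one circle. Every ball of the next generation lies in the interior of a ball of the present generation, and the diameters tend to zero. Match $U_{u,i}$ with the round ball orthogonal to $\Sp$ that cuts out $D_{u,i}$; here we take the chart to be stereographic.

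Remove from $U_{u,i}$ the interiors of the balls of the next generation. The surface $\Sigma$ cuts what is left into two pieces. Each piece is bounded by a piecewise smooth $2$-sphere, so it is a ball by Alexander's theorem~\cite{Al2}. The same holds for the region outside the first generation in $\R^3\cup\{\infty\}$, and for the corresponding round configuration. We can therefore extend $\varphi$ first over the spheres bounding the round balls, and then over all the pieces, fixing $\infty$. The extension is continuous at the limit points because the diameters tend to zero. It is a homeomorphism of $\R^3$, so $\Sigma$ is tame.

\subsection{An almost flat connection}
We measure an element of $SO(3)$ by its angle of rotation. If a smooth disk is mapped into the base of an $SO(3)$-bundle with a connection of curvature $F$, then the standard holonomy estimate gives
\begin{equation}\label{eq:hol}
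\text{angle of the holonomy along the boundary}\le C\sup|F|\cdot\text{area}.
\end{equation}
The disk need not be embedded, and its area is counted with multiplicity.

\begin{lemma}\label{lem:conn}
Let $u$ be a nonempty head, and let $\zeta$ be a core circle of the eyebolt formed by $B_u$ and the tube attached to it. There is an $SO(3)$-bundle with a connection over $\Y$ such that $|F|\le Cr_u^2$ everywhere and $F=0$ outside $B_u$. A loop in $\Y\setminus B_u$ which links $\zeta$ once has holonomy of angle $\pi$.
\end{lemma}

\begin{proof}
Let $R_\theta$ be the rotation by $\theta$ about the vertical axis, and let $J$ be the rotation by $\pi$ about a horizontal axis. Then
\[
[J,R_{\theta/2}]=R_{-\theta}.
\]
Give the retained word $w=u'2^j$, where $u'$ is a head, the angle $\theta_w=2^{-j}\pi$.

Consider the retained words $w$ with $B_w\subset B_u$. If $w$ is not a leaf, put on $T_w(M)$ the flat bundle given by $a_1\mapsto J$, $a_2\mapsto R_{\theta_w/2}$. Its holonomies around the annuli on $\partial B_w$, $\partial B_{w1}$ and $\partial B_{w2}$ have angles $\theta_w$, $\pi=\theta_{w1}$ and $\theta_w/2=\theta_{w2}$.

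For the leaves, fix a smooth $1$-form $\omega$ on $B$ which is closed near the annulus $\partial B\setminus(d_1\cup d_2)$ and has period $1$ around it. On a leaf $w=u'2^{k}$, $k=k(u')$, use the connection form $\theta_w(T_w^{-1})^*\omega$, with values in the line of infinitesimal rotations about the vertical axis. It is flat near the annulus, with holonomy of angle $\theta_w$. By~\eqref{eq:k},
\[
|F|\le C\,\frac{2^{-k}}{(\lambda^kr_{u'})^2}\le Cr_{u'}^2\le Cr_u^2 .
\]

On $\Y\setminus\inte B_u$ use the flat bundle which assigns to a loop the rotation $R_\pi^n$, where $n$ is its linking number with $\zeta$. Its holonomy around the annulus on $\partial B_u$ has angle $\pi=\theta_u$.

Rotations of equal angle are conjugate, so adjacent bundles are isomorphic, as flat bundles, along their common annulus. The pieces are arranged in a tree and are locally finite in $\Y$. Gluing them gives the required connection.
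\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
Suppose that $h$ is a continuous extension of $\varphi$ in $\W^{1,2}(\B,\R^3)$ with $h(\B)\subset\Y$. Let $u$ be a nonempty head, and let $x_0$ be the center of the spherical disk $D_{u,1}$. For $\rho$ in an interval of length at least $r_u/C$, the circle $\Sp\cap\partial B(x_0,\rho)$ surrounds $D_{u,1}$ and is mapped by $\varphi$ to a curve which goes once around the tube leading to $T_u(d_1)$. This curve lies outside $B_u$ and links $\zeta$ once.

For almost every such $\rho$, the restriction of $h$ to the cap $S_\rho=\B\cap\partial B(x_0,\rho)$ is in $\W^{1,2}$. Take a slightly smaller closed cap $S'_\rho\subset S_\rho$. Its image is a compact subset of $\Y$. By continuity, the image of its boundary lies outside $B_u$ and links $\zeta$ once. Mollification approximates $h$ on $S_\rho'$, uniformly and in $\W^{1,2}$, by smooth maps into $\Y$ with the same property. Lemma~\ref{lem:conn} and~\eqref{eq:hol} then give
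\[
\pi\le Cr_u^2\int_{S_\rho}|Dh|^2 .
\]
Integrating in $\rho$, we find
\[
\int_\B|Dh|^2\ge\frac1{Cr_u}.
\]
There are heads with $r_u$ arbitrarily small, so this is a contradiction.
\end{proof}

A homeomorphic extension of $\varphi$ maps $\B$ onto $\Y$. Hence $\varphi$ has no homeomorphic extension in $\W^{1,q}(\B,\R^3)$ for any $q\ge2$. Together with Theorem~\ref{thm:pos}, this proves Theorem~\ref{thm:main}.

\end{document}
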